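\documentclass[11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{exam}[thm]{Example}
\newtheorem{setting}[thm]{Setting}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\KX{\mathcal{K}}
\def\one{{\mathbf 1}}
\def\ee{{\rm e}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\trdeg}{trdeg}

\title[On the degree of Gorenstein Fano varieties]{On the Degree of Gorenstein Fano Varieties\\ with a Complete Intersection Cox Ring}
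\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J45; 14L30; 14M10; 52B20}

\begin{document}

\begin{abstract}
We determine, in every dimension at least four and for arbitrary Picard number, the maximal anticanonical degree of a Gorenstein log terminal Fano variety whose Cox ring is a complete intersection. The maximum is attained by a single weighted projective space. The result applies in particular to torus actions of complexity one.
\end{abstract}

\maketitle

\section{Introduction}

This article is about the largest possible degree of a singular Fano variety. The ground field is~$\CC$. A Fano variety is a normal projective variety $X$ such that $-\KX_X$ is ample, and its degree is $(-\KX_X)^n$, where $n=\dim(X)$. We consider the Gorenstein log terminal ones; so $\KX_X$ is Cartier and the singularities are canonical. In each dimension they form a bounded family~\cite{HMX}, and the optimal degree bound is a basic question for their classification. The answer is~$9$ for surfaces and, by Prokhorov's theorem~\cite{Pr}, it is $72$ for threefolds. Jiang, Zhang and Zou~\cite{JZZ} extended the latter bound to all canonical Fano threefolds.

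In higher dimensions, the expected answer involves the sequence
\[
t_1=1,\qquad t_{l+1}=t_l(t_l+1),\qquad\text{that is,}\qquad 1,\ 2,\ 6,\ 42,\ 1806,\ \dots;
\]
the $t_l+1$ are the Sylvester numbers. Nill~\cite{Ni} obtained the sharp bound $2t_n^2$ for Gorenstein fake weighted projective spaces; see also~\cite{AKN,Ba}. Balletti, Kasprzyk and Nill~\cite{BKN} proved it for all canonical toric Fano varieties of dimension $n\ge 4$ and suggested that, as in Prokhorov's theorem, no non-toric variety does better. Recently, Bie and Yu~\cite{BY} confirmed this for $\QQ$-factorial Gorenstein fourfolds of Picard number one. The bounds of Bie, Du and Yu~\cite{BDY} hold in every dimension and have the optimal order in the log discrepancy, but leave a dimensional constant undetermined.

From the point of view of Cox rings, toric varieties are those without relations, and complete intersections come next. This class contains the rational varieties with a torus action of complexity one~\cite{HaSu,ADHL} and the general arrangement varieties, which occur in every complexity~\cite{HHW}. B\"auerle and Hausen~\cite{BaHa} classified the $\QQ$-factorial Gorenstein log terminal Fano threefolds of Picard number one and complexity one by solving unit fraction identities for the Cox ring data; see also~\cite{HaWe} for toric complete intersections. We settle the degree problem for the whole class.

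\begin{thm}\label{thm:main}
Let $X$ be a Gorenstein log terminal Fano variety of dimension $n\ge 4$ whose Cox ring is a complete intersection. Then
\[
(-\KX_X)^n\ \le\ 2t_n^2 .
\]
Equality holds if and only if $X$ is isomorphic to the weighted projective space
\[
\PP^{(n)}\ :=\ \PP\Bigl(1,\,1,\,\frac{2t_n}{t_{n-1}+1},\,\dots,\,\frac{2t_n}{t_1+1}\Bigr).
\]
\end{thm}

The Picard number, the torsion of the divisor class group and the number of relations are arbitrary. We require neither $\QQ$-factoriality, nor general coefficients in the relations, nor the existence of an anticanonical section.

\begin{coro}
The assertions of Theorem~\ref{thm:main} hold for every Gorenstein log terminal Fano variety of dimension $n\ge 4$ that admits an effective action of an $(n-1)$-dimensional torus or, more generally, is a general arrangement variety.
\end{coro}

Log terminality is necessary: the Gorenstein Fano threefolds at the end of \cite[Section~2]{BaHa} have degree $k(k-3)$ for any $k \ge 4$, and their products with $\PP_{n-3}$ have hypersurface Cox rings and unbounded degree. We do not decide whether the assumption on the Cox ring can be dropped.

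We outline the method. The unit fraction identities are replaced with a gap theorem for Minkowski sums, Theorem~\ref{thm:gap}, which we apply to the Newton polytopes of the relations and the polytope of the anticanonical class. Its proof plays an integrality statement against a lower bound for a product of weights. This pattern goes back to work on unit fractions and lattice simplices, see Soundararajan~\cite{So} and Averkov~\cite{Av}; integrality of degrees on leaves of foliations plays a related role in~\cite{BY}. Here two new difficulties arise. The gap must depend on the dimension of the variety and not on the number of variables. Moreover, the anticanonical polytope need not be a lattice polytope. We deal with both by isolating a weak integrality condition that survives the induction, and by letting a relation of high degree take over the role of the anticanonical class. The gap theorem then bounds the fibers of the Mori fibrations of~$X$. They are the counterpart of the simplices used in~\cite{BKN}, and we assemble them by means of the differentiation technique of Ein, K\"uchle and Lazarsfeld~\cite{EKL}. No computer calculation is involved.

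Section~\ref{sec:cox} translates our assumptions into properties of polytopes. The gap theorem is proved in Section~\ref{sec:gap}. In Section~\ref{sec:facets} we derive sharp inequalities for the generator and relation degrees, and Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}.

\section{Cox rings and Newton polytopes}\label{sec:cox}

We begin with notation. Let $J$ be a finite set. Inequalities between vectors of $\RR^J$, strict or not, are meant in every coordinate. We write $\one=(1,\dots,1)$ and $|b|=\sum b_j$. For $I\subseteq J$ we regard $\RR^I$ as a subspace of $\RR^J$, denote by $\pi_I$ the projection and set $b_I=\pi_I(b)$. For a polytope $P_i\subseteq\RR^J$, let $\lin(P_i)$ be the span of $P_i-P_i$, let
\[
h_i(b):=\max\{\langle u,b\rangle;\ u\in P_i\},
\]
and let $P_i^b$ be the face where the maximum is attained. For $P_i\subseteq\RR^J_{\ge0}$, the function $h_i$ is monotone.

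A family of polytopes is \emph{independent} if the sum of any $a$ of its members has dimension at least~$a$. By Rado's theorem, this means that one can choose linearly independent vectors $z_i\in\lin(P_i)$. We will use that the union of an independent family in $\RR^{J\setminus I}$ and a family with independent images under $\pi_I$ is independent.

Let $v\in\ZZ^J_{>0}$ be primitive, and consider $|J|-1$ polytopes $Q_i\subseteq\RR^J_{\ge 0}$ such that $\langle\cdot,v\rangle$ takes a constant value $d_i$ on $Q_i$. Their mixed volume $\MV$, taken with respect to the lattice $v^\perp\cap\ZZ^J$ and normalized as an intersection number, is positive if and only if they are independent \cite[Section~5.1]{Sch}. Comparing $Q_i$ with the simplex $\{u\ge0;\ \langle u,v\rangle=d_i\}$ gives
\begin{equation}\label{eq:mv}
\MV(Q_1,\dots,Q_{|J|-1})\ \le\ \frac{\prod_i d_i}{\prod_j v_j}.
\end{equation}

\begin{defi}\label{def:system}
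A \emph{system} on $J$ consists of rational polytopes $P_0,\dots,P_s\subseteq\RR^J_{\ge0}$ and a subset $S\subseteq\{1,\dots,s\}$ with the following properties.
\begin{enumerate}
\item[(a)] $P_1,\dots,P_s$ are lattice polytopes, and the $P_i$ with $i\in S$ are independent.
\item[(b)] If $b\in\ZZ^J$ and $h_0(b)\notin\ZZ$, then there is a subset $E\subseteq S$ such that the faces $P_i^b$, $i\in E$, are dependent and each $h_i$, $i\in E$, is linear on the normal cone of $P_0$ at $P_0^b$.
\end{enumerate}
\end{defi}

Thus $h_0$ is integral on the tropical intersection of the hypersurfaces indexed by $S$. We show that our Fano varieties give rise to systems. Our reference for Cox rings is~\cite{ADHL}.

\begin{setting}\label{set:cox}
Let $X$ be a Gorenstein log terminal Fano variety of dimension $n$. Its divisor class group $K=\Cl(X)$ is finitely generated, say of rank $\rho$. Its Cox ring $R$ is a finitely generated normal $K$-graded domain. We assume that
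\[
R=\CC[T_1,\dots,T_r]/\langle g_1,\dots,g_s\rangle,\qquad r-s=\dim(R)=n+\rho,
\]
where the $T_j$ form a minimal system of homogeneous generators and the $g_i$ are homogeneous. In particular, the $g_i$ have no constant or linear terms. By \cite[Proposition~3.3.3.2]{ADHL}, the anticanonical class is
\[
\kappa=\sum_j\deg(T_j)-\sum_i\deg(g_i).
\]
Set $\bar X=\Spec R$, $J=\{1,\dots,r\}$ and $S=\{1,\dots,s\}$. Let $P_i$ be the Newton polytope of $g_i$, and
\[
P_0:=\Bigl\{u\in\RR^J_{\ge0};\ \sum u_j\deg(T_j)=\kappa \text{ in } K_\RR\Bigr\}.
\]
A \emph{grading} is a linear form $\beta$ on $K_\RR$. We identify it with the vector of the $\beta_j:=\beta(\deg T_j)$.
\end{setting}

\begin{prop}\label{prop:system}
The data $P_0,\dots,P_s$ and $S$ of Setting~\ref{set:cox} form a system.
\end{prop}

\begin{proof}
The $g_i$ cut out a non-empty subset of codimension $s$ in $(\CC^*)^r$, so their Newton polytopes are independent. Let $b\in\ZZ^J$ and let $C$ be the support of a relative interior point of $P_0^b$. The normal cone at this face consists of the vectors $\beta-w$, where $\beta$ is a grading, $w\ge0$ and $w_C=0$. The vector $b$ itself has such a presentation with $w_j>0$ for all $j\notin C$. Let $E$ be the set of those $i\in S$ for which $g_i$ does not vanish identically on $\CC^C$. For $i\in E$, the function $h_i$ is linear on the normal cone, and $P_i^b$ is the Newton polytope of $g_i|_{\CC^C}$. We assume that these faces are independent and have to show $h_0(b)\in\ZZ$.

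By Bernstein's theorem~\cite{Be}, general polynomials with the same monomials as the $g_i|_{\CC^C}$ have a common zero in $(\CC^*)^C$. This zero is $\kappa$-semistable for the action of $H=\Spec\CC[K]$. The quotient of the $\kappa$-semistable locus of $\CC^C$ is projective. Hence the existence of a semistable common zero is a closed condition on the coefficients, and there is a semistable point $z\in\bar X\cap\CC^C$. As $\kappa$ is ample, $z$ lies over a point of $X$. As $\kappa$ is Cartier at that point, we have $\kappa=\sum u_j\deg(T_j)$ with some $u\in\ZZ^C$; see \cite[Proposition~3.3.1.5]{ADHL}. Thus $h_0(b)=\beta(\kappa)=\langle u,b\rangle\in\ZZ$.
\end{proof}

\begin{prop}\label{prop:positive}
In Setting~\ref{set:cox}, we have $|b|<h_0(b)+\dots+h_s(b)$ for every $b\in\RR^J$ that is not a grading.
\end{prop}

\begin{proof}
By linear programming duality, $b=\beta-w$ with $w\ge0$ and a grading $\beta$ such that $\beta(\kappa)=h_0(b)$. Here $w\ne0$. Let $d_i$ be the minimum of $\langle\cdot,w\rangle$ on $P_i$. Then
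\[
h_0(b)+\dots+h_s(b)-|b|\ =\ |w|-d_1-\dots-d_s .
\]
The right hand side is piecewise linear in $w$ on a rational fan, so it suffices to prove its positivity for integral $w$. The complete intersection $\bar X$ has canonical, hence rational, singularities~\cite{GOST,Br}. By Musta\c{t}\u{a}'s theorem~\cite{Mu}, its scheme of $\ell$-jets is therefore irreducible, of dimension $(\ell+1)(r-s)$. Take $\ell$ large. The jets along which each $T_j$ has order at least $w_j$ form a proper closed subset, containing the zero jet. It is defined by $(\ell+1)s-\sum d_i$ equations in an affine space of dimension $(\ell+1)r-|w|$. This implies $|w|>\sum d_i$.
\end{proof}

\begin{exam}\label{ex:e8}
The del Pezzo surface of degree one with an $E_8$-singularity and a $\CC^*$-action has Cox ring $\CC[T_1,\dots,T_4]/\langle T_1T_2^5+T_3^3+T_4^2\rangle$, with generator degrees $1,1,2,3$ and $\kappa=1$. Here
\[
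P_0=\conv\bigl(e_1,\ e_2,\ \tfrac12e_3,\ \tfrac13e_4\bigr),\qquad P_1=\conv(e_1+5e_2,\ 3e_3,\ 2e_4).
\]
If $b\in\ZZ^4$ and $h_0(b)\notin\ZZ$, then $P_0^b$ is one of the two non-integral vertices and $P_1^b$ is a point.
\end{exam}

\section{A gap theorem}\label{sec:gap}

This section is purely combinatorial. Consider a system on $J$ and an index $k\in\{0,\dots,s\}\setminus S$. We say that $i$ \emph{involves} $j\in J$ if the $j$-th coordinate does not vanish identically on $P_i$. For $b\in\RR^J$ and $I\subseteq J$, set
\begin{gather*}
G(b):=|b|-\sum_{i\ne k}h_i(b),\qquad
E(I):=\{i\ne k;\ i\text{ involves some }j\in I\},\\
d(I):=\max_{I'\subseteq I}\bigl(|I'|-|E(I')|\bigr).
\end{gather*}

\begin{thm}\label{thm:gap}
If $G\le c\,h_k$ holds on $\RR^I_{\ge0}$ for some $c<1$, then it holds for $c=1-1/t_{d(I)+1}$.
\end{thm}

We will apply this with $k=0$. The other indices are needed for the induction.

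\begin{exam}
In Example~\ref{ex:e8}, take $k=0$ and $I=\{1,3,4\}$. Then $d(I)=2$ and the theorem says $G\le\frac56h_0$. Equality holds at $b=(6,0,2,3)$.
\end{exam}

We start with two facts on lattice polytopes in the positive orthant.

\begin{lemm}\label{lem:indep}
Let $Q_i\subseteq\RR^J_{\ge0}$ be lattice polytopes not containing the origin. If there are $u_i\in Q_i$ with $\sum u_i<\one$, then the $Q_i$ are independent.
\end{lemm}

\begin{proof}
Otherwise we may assume that there are more than $\dim\sum Q_i$ polytopes. Take a vertex of the fiber of $\prod Q_i\to\sum Q_i$ over $\sum u_i$. It lies in a face of the product of dimension at most $\dim\sum Q_i$. So one of its components is a vertex of some $Q_i$. This is a lattice point of $[0,1)^J$, hence the origin, a contradiction.
\end{proof}

\begin{lemm}\label{lem:curve}
If the $Q_i$ in~\eqref{eq:mv} are independent lattice polytopes, then $|v|-\sum d_i\le1$.
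\end{lemm}

\begin{proof}
Let $p=v_{j_0}$ be the smallest entry of $v$. Choose a basis $z_i\in\lin(Q_i)$ of $v^\perp$. It stays independent after deleting the coordinate $j_0$. Expanding the determinant, we find a bijection $i\mapsto j(i)$ onto $J\setminus\{j_0\}$ such that the coordinate $j(i)$ of $z_i$ is non-zero. Then $d_i\ge v_{j(i)}$. Moreover, $\prod d_i\ge\prod v_j$ by~\eqref{eq:mv}. The assertion follows from
\[
\sum_i(d_i-v_{j(i)})\ \ge\ p\sum_i\log\frac{d_i}{v_{j(i)}}\ \ge\ p\log p\ \ge\ p-1.\qedhere
\]
\end{proof}

Next we pass to smaller systems. Call a vector $b\ge0$ with support $I$ \emph{admissible} if the polytopes $\pi_I(P_i^b)$ with $i\in S$ and $h_i(b)>0$ are independent. Note that $h_i(b)=0$ means $P_i\subseteq\RR^{J\setminus I}$.

\begin{lemm}\label{lem:faces}
Let $b$ be admissible with support $I$, and let $h_i(b)>0$ for some $i$.
\begin{enumerate}
\item[(i)] The faces $P_0^b,\dots,P_s^b$, together with $S$, form a system on $J$.
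\item[(ii)] The polytopes $\pi_I(P_i^b)$ with $h_i(b)>0$, together with the remaining part of $S$, form a system on $I$. If $h_0(b)=0$, we take $S=\varnothing$ instead and let any member play the role of $P_0$.
\end{enumerate}
\end{lemm}

\begin{proof}
Property (a) follows in both cases from admissibility and the remark on unions of independent families. We check (b). For (i), replace $b$ with a lattice vector defining the same faces. Then $h_0(b)\in\ZZ$, because the $P_i^b$, $i\in S$, are independent. For $b'\in\ZZ^J$ and a large integer~$N$, we have $(P_i^b)^{b'}=P_i^{Nb+b'}$, and the support function of $P_i^b$ has the value $h_i(Nb+b')-Nh_i(b)$ at~$b'$. If $\sigma$ is the normal cone of $P_0$ at $P_0^{Nb+b'}$, then that of $P_0^b$ is $\sigma+\RR b$. So (b) for $b'$ follows from (b) for $Nb+b'$.

For (ii), we may assume $h_0(b)>0$. If the support function of $P_0^b$ is not integral at $b'\in\ZZ^I$, then (i) provides a set $E$ with dependent faces. The members of $E$ with $h_i(b)=0$ contribute the whole polytopes $P_i\subseteq\RR^{J\setminus I}$, and these are independent. So the faces of the other members have dependent projections. Linearity is preserved, since the new normal cone is the intersection of the old one with $\RR^I$.
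\end{proof}

\begin{lemm}\label{lem:reduce}
Let $E\subseteq\{0,\dots,s\}$ and $b\ge0$. Then there are a vector $0\le b'\le b$, with support $I$ say, and points $u_i\in P_i^{b'}$ such that
\[
|b'|-\sum_{i\in E}h_i(b')\ \ge\ |b|-\sum_{i\in E}h_i(b),\qquad \sum_{i\in E}\pi_I(u_i)<\one\ \text{ in }\RR^I .
\]
For $E=S$, the vector $b'$ is admissible.
\end{lemm}

\begin{proof}
Choose $0 \le b' \le b$ satisfying the first inequality with $|b'|$ minimal. If $\sum_E\pi_I(P_i^{b'})$ misses the open set $\{u<\one\}$, separation gives $0\ne y\in\RR^I_{\ge0}$ such that $\langle\cdot,y\rangle\ge|y|$ on this sum. Then $b'-\varepsilon y$ satisfies the first inequality for small $\varepsilon>0$, a contradiction. The last assertion follows from Lemma~\ref{lem:indep}.
\end{proof}

\begin{defi}
A system with an index $k\notin S$ is \emph{critical} with \emph{value} $c\in(0,1)$ if some $b\in\RR^J_{>0}$ takes a constant value $\eta_i>0$ on each $P_i$, and there are $u_i\in P_i$ with
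\begin{equation}\label{eq:cert}
\one\ =\ c\,u_k+\sum_{i\ne k}u_i .
\end{equation}
Its \emph{dimension} is $\nu:=|J|-s$.
\end{defi}

In this situation, $G\le c\,h_k$ holds everywhere, with equality at $b$. So $c$ is determined by $k$ and the polytopes. Moreover,
\begin{equation}\label{eq:dJ}
d(J)=\nu .
\end{equation}
Indeed, $|u_i|\ge1$ for $i\ne0$ and $|u_0|>0$. Thus, by~\eqref{eq:cert}, at most $|J\setminus I|$ of the $P_i$ with $i\ne k$ lie in $\RR^{J\setminus I}$, which means $|I|-|E(I)|\le\nu$. For $I=J$ we have equality.

\begin{lemm}\label{lem:critical}
In Theorem~\ref{thm:gap}, assume that the least possible $c\ge0$ is positive. Then, for some admissible $b$ with support $I'\subseteq I$, the system of Lemma~\ref{lem:faces}(ii) is critical with index $k$, value $c$ and dimension $|I'|-|E(I')|$.
\end{lemm}

\begin{proof}
By piecewise linearity, there is $b\in\RR^I_{\ge0}$ with $G(b)=c\,h_k(b)>0$. Apply Lemma~\ref{lem:reduce} with $E=S$. This neither decreases $G$ nor increases $h_k$, so we may assume $b$ admissible. The convex function $c\,h_k-G$ on $\RR^{I'}$ has a local minimum at $b$. So its subdifferential at $b$ contains the origin, which is~\eqref{eq:cert}.
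\end{proof}

The last preparation turns inequalities for sums into inequalities for products. It will be combined with
\begin{equation}\label{eq:log}
\int_0^\infty\bigl(\min(a,\tau)-\min(a',\tau)\bigr)\frac{d\tau}{\tau^2}\ =\ \log\frac a{a'}\qquad(a,a'>0).
\end{equation}

\begin{lemm}\label{lem:hall}
Consider finitely many positive numbers $b_j$ and $\eta_i$, a relation ``$i$ involves $j$'', and define $E(I)$ and $d(I)$ as above. Assume that all indices $i$, with at most one exception, satisfy $\eta_i\ge b_j$ whenever $i$ involves $j$. For $\tau>0$, set $I_\tau:=\{j;\ b_j>\tau\}$ and
\[
\Lambda(\tau):=\sum_j\min(b_j,\tau)-\sum_i\min(\eta_i,\tau),\qquad
\delta(I):=\sum_{j\notin I}b_j-\sum_{i\notin E(I)}\eta_i .
\]
Then $\Lambda(\tau)\ge\delta(I)+d(I)\tau$ for some $I\subseteq I_\tau$. If there is no exception, we can achieve $d(I)=d(I_\tau)$.
\end{lemm}

\begin{proof}
Let $E'(I)$ be $E(I)$ without the exceptional index. Let $I\subseteq I_\tau$ maximize $|I|-|E'(I)|$ and be minimal with this property. Minimality gives $d(I)=|I|-|E(I)|$, and this equals $d(I_\tau)$ if there is no exception. For $D\subseteq I_\tau\setminus I$ we have $|E'(D)\setminus E'(I)|\ge|D|$. By Hall's theorem, there are distinct indices $i(j)\notin E(I)$ with $\eta_{i(j)}\ge b_j$ for $j\in I_\tau\setminus I$. Hence
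\[
\Lambda(\tau)-\delta(I)=|I|\tau-\!\!\sum_{i\in E(I)}\!\min(\eta_i,\tau)-\!\!\sum_{j\in I_\tau\setminus I}\!(b_j-\tau)+\!\!\sum_{i\notin E(I)}\!\max(\eta_i-\tau,0)\ \ge\ d(I)\tau.\qedhere
\]
\end{proof}

From now on we write $\sigma_l:=1/(t_l+1)$. Then $\sigma_l=1/t_l-1/t_{l+1}$ and $\sigma_1\cdots\sigma_d=1/t_{d+1}$.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Call a critical system \emph{bad} if $c>1-1/t_{\nu+1}$. By Lemma~\ref{lem:critical}, it suffices to show that there are no bad systems. Suppose that there is one, and take $|J|$ minimal.

\smallskip
\emph{Step 1: consequences of minimality.} The following holds for every bad system on $J$. By Lemma~\ref{lem:critical},
\begin{equation}\label{eq:ind}
G\ \le\ (1-1/t_{d(I)+1})\,h_k\quad\text{on }\RR^I_{\ge0}\quad\text{for all }I\subsetneq J.
\end{equation}
In view of~\eqref{eq:dJ}, every $b'\ge0$ with $G(b')=c\,h_k(b')>0$ therefore has support $J$. We deduce
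\begin{equation}\label{eq:span}
\lin(P_0)+\dots+\lin(P_s)=b^\perp .
\end{equation}
Otherwise some $y\ne0$ is constant on all $P_i$ and zero on $P_k$. By~\eqref{eq:cert}, both $G$ and $h_k$ are constant along the line $b+\RR y$. This line meets the boundary of the orthant, a contradiction.

Now fix a bad system on $J$. Consider all bad systems obtained from it by replacing each polytope with a face and choosing $S$ and $k$ anew. There are finitely many of them, and we continue with one of maximal value $c$. Every normal cone of $P_0$ contains $\lin(P_0)^\perp$. So an index $i$ with $\lin(P_i)\not\subseteq\lin(P_0)$ never occurs in Definition~\ref{def:system}(b), and we remove it from $S$. Thus we may assume
\begin{equation}\label{eq:tame}
\lin(P_i)\subseteq\lin(P_0)\quad\text{for all }i\in S.
\end{equation}
Finally, we scale $b$ so that $\eta_k=1$.

\smallskip
\emph{Step 2: the $P_i$ with $i\ne k$ are independent.} Apply Lemma~\ref{lem:reduce} to $b$ and the set of all $i\ne k$. The resulting $b'$ satisfies $G(b')=c\,h_k(b')>0$ and so has support $J$. We obtain $u_i'\in P_i$ with
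\begin{equation}\label{eq:rigid}
\sum_{i\ne k}u_i'<\one .
\end{equation}
By Lemma~\ref{lem:indep}, the $P_i$ with $i\ne0,k$ are independent. So, if the claim fails, then $k\ne0$ and there is a set $E$ of indices different from $0,k$ such that $U:=\sum_E\lin(P_i)$ has dimension $|E|$ and contains $\lin(P_0)$. The cone $U^\perp\cap\RR^J_{\ge0}$ contains $b$, and $h_0$ is linear on it. Hence $h_0(v)>0$ for the primitive generator $v$ of one of its extremal rays. By~\eqref{eq:tame}, we have $P_i^v=P_i$ for $i\in S$, so $h_0(v)$ is an integer. Pairing~\eqref{eq:rigid} with $v$ gives
\[
|v|-\sum_{i\in E}h_i(v)\ >\ h_0(v)\ \ge\ 1.
\]
Let $I$ be the support of $v$. Extremality means $U^\perp\cap\RR^I=\RR v$, so $\pi_I(U)$ is the hyperplane $v^\perp\subseteq\RR^I$. From a basis $z_i\in\lin(P_i)$, $i\in E$, of $U$ we can select $|I|-1$ vectors projecting to a basis of this hyperplane. The corresponding $\pi_I(P_i)$ contradict Lemma~\ref{lem:curve}.

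\smallskip
\emph{Step 3: we have $\eta_l\le1$ for all $l\notin S$.} Let $l\notin S$, $l\ne k$, and consider
\[
\alpha(y):=h_0(y)+\dots+h_s(y)-|y|\ \ge\ (1-c)h_k(y).
\]
We claim that $\alpha(y)>0$ if $y\ge0$ and $h_l(y)>0$. Otherwise $h_k(y)=G(y)=0$. Lemma~\ref{lem:reduce} with $E=S$ gives an admissible $y'\le y$ with $h_k(y')=0$ and
\[
0\ \ge\ G(y')\ \ge\ G(y)+h_l(y)-h_l(y').
\]
So $G(y')=0$ and $h_l(y')>0$. Pairing~\eqref{eq:cert} with $y'$ shows $u_i\in P_i^{y'}$ for all $i$. By Lemma~\ref{lem:faces}(i), these faces form a bad system on $J$. Then~\eqref{eq:span} forces $y'$ to be a multiple of $b$, which is impossible as $h_k(y')=0<h_l(y')$. This proves the claim.

By piecewise linearity, there is a least $c'<1$ with $\alpha\ge(1-c')h_l$ on $\RR^J_{\ge0}$. This is the hypothesis of the theorem for the index $l$. Suppose $\eta_l>1$. Then $\alpha(b)=1-c$ gives $c'>c$. Lemma~\ref{lem:critical} produces a critical system of value $c'$ on some $I'\subseteq J$. If $I'=J$, it contradicts the maximality of~$c$. If $I'\ne J$, Step~2 shows that at most $|J\setminus I'|-1$ of the $P_i$ with $i\ne k$ lie in $\RR^{J\setminus I'}$, because they are parallel to $b^\perp$. So at most $|J\setminus I'|$ polytopes have been discarded and the new dimension is at most $\nu$. The new system is then bad, contradicting the minimality of $|J|$.

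\smallskip
\emph{Step 4: integrality.} We show
\begin{equation}\label{eq:prodsum}
1-c\ \ge\ \Pi:=\frac{\prod_jb_j}{\prod_{i\ne k}\eta_i}.
\end{equation}
By~\eqref{eq:span}, some positive multiple $v=Nb$ is a primitive lattice vector. Since $P_i^v=P_i$, we have $h_0(v)\in\ZZ$. Thus $N(1-c)=\alpha(v)$ is a positive integer.

By Step~2, there are independent $z_i\in\lin(P_i)$, $i\ne k$. By~\eqref{eq:span} and~\eqref{eq:tame}, we can complete them to a basis of $b^\perp$ with vectors from the spaces $\lin(P_l)$, $l\notin S$. This gives a positive mixed volume $\MV$ whose entries are the $P_i$ with $i\ne k$, each taken once, and some further $P_l$ with $l\notin S$.

We claim that $\MV$ is an integer. Translate all $P_i$ by lattice vectors into $v^\perp$, and let $D_i$ be the associated invariant nef $\QQ$-divisors on a smooth projective toric variety whose fan refines their normal fans. Only $D_0$ can have non-integral coefficients. If the invariant prime divisor $D$ has such a coefficient, then Definition~\ref{def:system}(b) says that the polytopes of the $D_i|_D$, $i\in S$, are dependent. So $D\cdot\prod_{i\in S}D_i$ is numerically trivial. As all $i\in S$ occur in $\MV$, we may replace $D_0$ with $\lfloor D_0\rfloor$ in this intersection number, and the claim follows.

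Now~\eqref{eq:mv} and Step~3 give $1\le\MV\le1/(N\Pi)$. Hence $1-c\ge1/N\ge\Pi$.

\smallskip
\emph{Step 5: the product.} Apply Lemma~\ref{lem:hall} to the $b_j$ and the $\eta_i$, $i\ne k$; only $i=0$ can be exceptional. For $I\subseteq J$ and $d=d(I)$ we have
\[
\delta(I)\ =\ c-|b_I|+\sum_{i\in E(I)}\eta_i\ \ge\ c-G(b_I)\ \ge\ \frac1{t_{d+1}}-\frac1{t_{\nu+1}} .
\]
The last inequality follows for $d<\nu$ from~\eqref{eq:ind} and badness, and for $d=\nu$ from $G\le c\,h_k$. So for every $\tau$ there is $d\le\nu$ with
\[
\Lambda(\tau)\ \ge\ d\tau+\sigma_{d+1}+\dots+\sigma_\nu\ \ge\ \sum_{l=1}^\nu\min(\sigma_l,\tau).
\]
Integrating by means of~\eqref{eq:log} yields $\Pi\ge\sigma_1\cdots\sigma_\nu=1/t_{\nu+1}$. By~\eqref{eq:prodsum}, the system is not bad.
\end{proof}

\section{Facets of the effective cone}\label{sec:facets}

We return to our Fano variety and examine one facet of its effective cone at a time.

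\begin{setting}\label{set:facet}
In Setting~\ref{set:cox}, the effective cone $\Eff(X)\subseteq K_\RR$ is the pointed cone generated by the $\deg(T_j)$. A \emph{facet grading} is a grading $\beta\ge0$ that vanishes on a facet of $\Eff(X)$ and satisfies $\beta(\kappa)=1$. For $\rho=1$, the facet is the origin. Given such a $\beta$, we write $\beta(K)=\gamma\ZZ$ with $\gamma>0$ and set
\[
\eta_i:=\beta(\deg g_i),\qquad C:=\{j;\ \beta_j>0\},\qquad \mathcal E:=\{i;\ \eta_i>0\},
\]
\[
m=m(\beta):=|C|-|\mathcal E|-1,\qquad V(\beta):=\gamma\,\frac{\prod_{i\in\mathcal E}\eta_i}{\prod_{j\in C}\beta_j}.
\]
We use $G$, $E(I)$ and $d(I)$ for $k=0$. The symbols $\Lambda$, $\delta$ and $I_\tau$ of Lemma~\ref{lem:hall} refer to the $\beta_j$, $j\in C$, and the $\eta_i$, $i\in\mathcal E$. There is no exceptional index.
\end{setting}

The part of $R$ of $\beta$-degree zero is $R^0=\CC[T_j;\ j\notin C]/\langle g_i;\ i\notin\mathcal E\rangle$. So $R$ has transcendence degree $m+1$ over $R^0$. Counting equations in the fibers of coordinate projections, we see
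\begin{equation}\label{eq:trdeg}
d(I)\ \le\ \trdeg\bigl(R\,/\,R_I\bigr),\qquad\text{where $R_I\subseteq R$ is generated by the $T_j$ with $j\notin I$.}
\end{equation}
Hence $d(C)=m+1$. Since each $T_j$ with $j\in C$ is transcendental over $R^0$, we have $d(I)\le m$ for $I\subsetneq C$. Thus there are numbers $y_1\ge\dots\ge y_{m+1}$ among the $\beta_j$ with
\[
d(I_\tau)=|\{l;\ y_l>\tau\}|,\qquad y_{m+1}=\min_{j\in C}\beta_j .
\]
For $0\le d\le m$, let $\theta_d$ be the least multiple of $\gamma$ with $\theta_d\ge1/t_{d+1}$. Set $\theta_{m+1}=0$.

\begin{prop}\label{prop:Lambda}
For $\tau>0$ and $d=d(I_\tau)$, we have $\ d\tau+\theta_d\le\Lambda(\tau)\le(m+1)\tau$.
\end{prop}

\begin{proof}
For $\tau<y_{m+1}$, all three terms coincide. Let $I\subsetneq C$. The $\deg(T_j)$ with $j\notin I$ span $K_\RR$, so $\RR^I$ contains no non-zero grading. By Proposition~\ref{prop:positive} and compactness, $G\le c\,h_0$ holds on $\RR^I_{\ge0}$ with some $c<1$. As $h_0(\beta_I)\le h_0(\beta)=1$, Proposition~\ref{prop:system} and Theorem~\ref{thm:gap} give
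\[
\delta(I)\ \ge\ 1-G(\beta_I)\ \ge\ 1/t_{d(I)+1}.
\]
Since $\delta(I)\in\gamma\ZZ$, the lower bound follows from Lemma~\ref{lem:hall}. The equality $d(C)=|C|-|\mathcal E|$ means that any $a$ relations from $\mathcal E$ involve at least $a$ variables from $C$. By Hall's theorem, there are distinct $j(i)\in C$ with $\beta_{j(i)}\le\eta_i$ for $i\in\mathcal E$. This gives the upper bound.
\end{proof}

\begin{coro}\label{cor:pencil}
Let $f_0,f_1\in R$ be non-zero homogeneous elements of the same degree $w\in K$ whose divisors on $X$ have no common component. If $\beta(w)>0$, then $\beta(w)\ge1/(2t_m)$.
\end{coro}

\begin{proof}
The elements $f_0,f_1$ are algebraically independent over $R^0$. Indeed, otherwise there is a relation $\sum_p a_pf_0^pf_1^{\ell-p}=0$ with homogeneous $a_p\in R^0$ and $a_0\ne0$. Then $f_0$ divides $a_0$, contradicting $\beta(w)>0$. Set $\tau=\beta(w)$. Both $f_0$ and $f_1$ are polynomials in the $T_j$ with $j\notin I_\tau$. So~\eqref{eq:trdeg} gives $d:=d(I_\tau)\le m-1$. Proposition~\ref{prop:Lambda} yields $1/\tau\le(m+1-d)t_{d+1}$. This is at most $2t_m$, because $t_{l+1}\ge2t_l$.
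\end{proof}

\begin{prop}\label{prop:sharp}
If $m\ge4$, then $V(\beta)\le2t_m^2$. If $\rho=1$, $n\ge4$ and $(-\KX_X)^n=2t_n^2$, then $X\cong\PP^{(n)}$.
\end{prop}

\begin{proof}
Write $t=t_m$ and $t'=t_{m-1}$, so that $t=t'(t'+1)$ and $t'\ge6$. Set $\mu_l=\sigma_l$ for $l\le m-2$, and choose $\mu_{m-1},\mu_m,\mu_{m+1}\ge0$ with
\[
\mu_{m-1}+\mu_m+\mu_{m+1}=1/t',\qquad \mu_m+\mu_{m+1}\le\theta_{m-1},\qquad \mu_{m+1}\le\gamma.
\]
Then $\sum_{l>d}\mu_l\le\theta_d$ for all $d$, and Proposition~\ref{prop:Lambda} gives
\begin{equation}\label{eq:lower}
\Lambda(\tau)\ \ge\ \sum_l\min(y_l,\tau)+\sum_{y_l\le\tau}(\mu_l-y_l).
\end{equation}
We integrate as in~\eqref{eq:log} and obtain, with $\ee$ denoting Euler's number,
\begin{equation}\label{eq:eps}
V(\beta)\ \le\ \frac{\gamma}{\varepsilon_1\cdots\varepsilon_{m+1}}\ \le\ \frac{\gamma\,t'}{\varepsilon_{m-1}\varepsilon_m\varepsilon_{m+1}},
\qquad\text{where}\quad \varepsilon_l:=y_l\,\ee^{\mu_l/y_l-1}\ \ge\ \mu_l .
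\end{equation}
Here $\varepsilon_l=\mu_l$ holds only for $y_l=\mu_l$. We choose $\mu=(\mu_{m-1},\mu_m,\mu_{m+1})$ according to the size of $\gamma$. Recall that all $y_l$ are positive multiples of $\gamma$.

\emph{Case 1: $\gamma\le1/(2t)$.} With $\mu=(\sigma_{m-1},\,1/t-\gamma,\,\gamma)$ we get $V(\beta)\le t/(1/t-\gamma)\le2t^2$.

\emph{Case 2: $1/(2t)<\gamma<1/t$.} Here $\theta_{m-1}=2\gamma$. With $\mu=(1/t'-2\gamma,\,\gamma,\,\gamma)$ we get
\[
V(\beta)\ \le\ \frac{t'}{\gamma(1/t'-2\gamma)}\ <\ 2t^2,
\]
because the fraction equals $2t^2$ at $\gamma=1/(2t)$ and decreases up to $1/(4t')>1/t$.

\emph{Case 3: $1/t\le\gamma\le1/(2t')$.} With $\mu=(1/t'-\gamma,\,0,\,\gamma)$ we get
\[
V(\beta)\ \le\ \frac{\ee\gamma}{y_m}\cdot\frac{t'}{\gamma(1/t'-\gamma)}\ \le\ \frac{\ee\gamma}{y_m}\,t^2 .
\]
For $y_m\ge2\gamma$, this is less than $2t^2$. For $y_{m-1}=\gamma$, set $\xi=1/(\gamma t')$. Then~\eqref{eq:eps} gives
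\[
V(\beta)\ \le\ t'^3\xi^2\ee^{3-\xi}\ \le\ 4\ee\,t'^3\ <\ 2t^2 .
\]
There remains the subcase $y_m=\gamma<y_{m-1}$. On $[\gamma,2\gamma)$, the right hand side of~\eqref{eq:lower} is $(m-1)\tau+\gamma$, whereas $\Lambda$ is affine with $\Lambda(\gamma)=(m+1)\gamma$. So the difference of the two sides is at least $2\gamma-\tau$ on this interval. It contributes at least $1-\log2$ to the integral and thus improves the bound $\ee t^2$ to $2t^2$.

\emph{Case 4: $\gamma>1/(2t')$.} With $\mu=(1/t',0,0)$ we get $V(\beta)\le\ee^2t'^2/\gamma<2\ee^2t'^3<2t^2$, using $\ee^2<t'+2$.

We turn to the second assertion. Here $m=n$ and $C=J$. The Hilbert series of $R$ shows that the degree of $X$ is $V(\beta)$ divided by the order of the torsion subgroup of $K$. So $K=\ZZ$ and $V(\beta)=2t^2$. This leaves Case~1 and the last subcase of Case~3.

In the latter, equality forces $\Lambda$ to have slope $m-2$ on $[\gamma,2\gamma]$. So three of the $T_j$ have $\beta_j=\gamma$. By~\eqref{eq:trdeg} and $d(I_\gamma)=m-1$, they are algebraically dependent. They map $X$ onto a plane curve of degree at least two, so the general member of the net they span is reducible. This is impossible, as its class generates $K$.

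In Case~1, equality forces $\gamma=1/(2t)$, $y_l=\mu_l$ for all $l$, and $\Lambda(\tau)=\sum\min(y_l,\tau)$. So the list of the $\beta_j$ is the union of the lists of the $y_l$ and the $\eta_i$. Suppose $s>0$, let $\eta$ be the least of the $\eta_i$ and $I=\{j;\ \beta_j\ge\eta\}$. Then $|I|=s+d(I)$. A relation of degree $\eta$ has no linear terms and hence involves no variable from $I$. So $|I|-|E(I)|>d(I)$, which is absurd. Thus $R$ is a polynomial ring with the weights $\mu_l/\gamma$, and $X\cong\PP^{(n)}$.
\end{proof}

\section{Proof of the degree bound}\label{sec:proof}

Each facet grading belongs to a Mori fibration. We bound degrees and multiplicities on its fibers and then pass from the fibers to $X$.

\begin{construction}\label{constr:mori}
Let $\beta$ be a facet grading. A small $\QQ$-factorialization of $X$ is a Mori dream space with Cox ring $R$. Choose a full-dimensional Mori chamber having a facet in $\ker(\beta)$. By~\cite{HuKe}, the chamber and this facet define
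\[
X\dashrightarrow X_\beta\to Y_\beta,
\]
a birational contraction onto a $\QQ$-factorial projective variety, followed by a morphism with connected fibers. The function field of $Y_\beta$ consists of the quotients of homogeneous elements of $R^0$ of equal degree. So $\dim(Y_\beta)=n-m$, and $m\ge1$. For any Weil divisor $D$ on $X$, its image in $X_\beta$ is numerically equivalent over $Y_\beta$ to $-\beta(D)\KX_{X_\beta}$. In particular, $-\KX_{X_\beta}$ is relatively ample.

Fix a common resolution $W$ of $X$ and all the $X_\beta$. Let $L$ be the pullback of $-\KX_X$ and let $\pi_\beta\colon W\to Y_\beta$ be the induced morphism. We denote by $F\subseteq W$ a general fiber of $\pi_\beta$ and by $F'\subseteq X_\beta$ its image.
\end{construction}

The bounds for the fibers are the following:
\[
\begin{array}{c|cccc}
\hline
m & 1 & 2 & 3 & \ge4\\ \hline
V_m & 2 & 9 & 72 & 2t_m^2\\
M_m & 2 & 4 & 47 & 2t_m^2\\ \hline
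\end{array}
\]

\begin{lemm}\label{lem:fiber}
The variety $F'$ is a canonical Fano variety, $H^1(F,\mathcal O_F)=0$, and $L^m\cdot F\le V_m$. If $m=n$, then every $w\in K_\QQ$ with $\beta(w)=1$ has volume at most $V(\beta)$.
\end{lemm}

\begin{proof}
Let $q\colon W\to X_\beta$ be the resolution. Since $L$ is nef, the negativity lemma gives $-q^*\KX_{X_\beta}=L+N$ with $N$ effective and exceptional. As $X$ is canonical, $\KX_W+L\ge0$. So $X_\beta$, and hence $F'$, is canonical. Kawamata--Viehweg vanishing and rationality of the singularities yield $H^1(F,\mathcal O_F)=0$. Moreover, $L^m\cdot F\le(-\KX_{F'})^m$. This gives the bound for $m\le2$. For $m=3$ we use that canonical Fano threefolds have degree at most $72$ \cite[Theorem~1.1]{JZZ}.

Let $\Spec A$ be a general fiber of $\bar X\to\Spec R^0$. It is a normal cone, hence irreducible, and a complete intersection with generator degrees $\beta_j$, $j\in C$, and relation degrees $\eta_i$, $i\in\mathcal E$. So $\dim A_\ell=V(\beta)\ell^m/m!+O(\ell^{m-1})$. The cone dominates a general fiber of $X\dashrightarrow Y_\beta$. Hence, for $w\in K$, the restriction of $R_w$ to this fiber has dimension at most $\dim A_{\beta(w)}$. This proves the last assertion and also $L^m\cdot F\le V(\beta)$. For $m\ge4$, Proposition~\ref{prop:sharp} applies.
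\end{proof}

\begin{lemm}\label{lem:mult}
Let $x\in W$ be a very general point and $F$ the fiber of $\pi_\beta$ through $x$. Then every effective $\QQ$-divisor $D\sim_\QQ L|_F$ satisfies $\mult_xD\le M_m$.
\end{lemm}

\begin{proof}
The image of $D$ in $F'$ is an anticanonical $\QQ$-divisor. This settles $m=1$. For $m=2$, the minimal resolution of $F'$ maps birationally onto $\PP_2$, $\PP_1\times\PP_1$ or the Hirzebruch surface $\mathbb F_2$. These surfaces are covered by irreducible curves of anticanonical degree at most four passing through a given general point. So $\mult_xD\le4$.

Let $m\ge3$. We compute on $F$ and write $v=L^m$. By~\cite{EKL}, the Seshadri constant of the nef and big Cartier divisor $L$ at the very general point $x$ is at least $1/m$. Let $\Gamma\subseteq F$ be a prime divisor through $x$, of multiplicity $p$. Since $x$ is very general and the Picard group of $F$ is countable, $\Gamma$ moves in its linear system, and we have $L^{m-1}\Gamma\ge1$. Moreover, an equation of $\Gamma$ extends to a local family of sections vanishing to order $p$ at a variable point. If $p\ge2$, differentiation with respect to this point gives $\Gamma_1\sim\Gamma$ of multiplicity exactly $p-1$ at $x$. Intersecting $\Gamma$ with $\Gamma_1$ and using the Hodge index inequality, we obtain
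\begin{equation}\label{eq:hodge}
(L^{m-1}\Gamma)^2\ \ge\ v\cdot L^{m-2}\Gamma^2\ \ge\ \frac{v\,p(p-1)}{m^{m-2}}\ \ge\ \frac{v\,p^2}{2m^{m-2}}\qquad\text{for }p\ge2 .
\end{equation}
Summing over the components of $D$ gives $\mult_xD\le\max\bigl(v,\sqrt{2m^{m-2}v}\bigr)$. For $m\ge4$, this is at most $2t_m^2$, because $m^{m-2}\le t_m^2$. It also settles the case $m=3$, $v\le47$.

Assume $m=3$ and $47<v\le72$. By~\eqref{eq:hodge}, either $L^2\Gamma\ge2p$ or $L^2\Gamma=p=1$. There is at most one $\Gamma$ of the second kind through $x$. Indeed, two of them would share a curve through $x$, and the Hodge index inequality for their sum would give $4\ge2v$. Let $a$ be the coefficient in $D$ of this surface, or $a=0$ if there is none. Then $\mult_xD\le a+(v-a)/2$, and we are done if $a\le22$.

Let $a>22$. As exactly one surface $\Gamma$ of the second kind passes through a very general point, these surfaces are the fibers of a rational map $W\dashrightarrow Y'$ over $Y_\beta$. The generic fiber of $Y'$ over $Y_\beta$ is a curve of genus zero and so carries a rational function of degree two. On $X$, write this function as $f_1/f_0$ with coprime homogeneous $f_0,f_1\in R$ of degree $w$. Restricting its polar divisor to $F'$, we see that the image of $2\Gamma$ is numerically equivalent to $-\beta(w)\KX_{F'}$. By Corollary~\ref{cor:pencil}, $\beta(w)\ge1/12$, and so $a\le24$. Any other component $\Gamma_1$ of $D$ through $x$, of multiplicity $p$, satisfies
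\[
L^2\Gamma_1\ =\ L\cdot\Gamma_1\cdot D\ \ge\ a\,L\cdot\Gamma_1\cdot\Gamma\ \ge\ ap/3\ >\ 7p .
\]
Hence $\mult_xD\le24+72/7<47$.
\end{proof}

\begin{lemm}\label{lem:chain}
Let $\beta$ be a facet grading with $m=m(\beta)$ maximal, and assume $m<n$. Then every non-zero section of $\ell L$ vanishes along a very general fiber of $\pi_\beta$ to order at most $(n-m)(\ell M_m+1)$.
\end{lemm}

\begin{proof}
Suppose that an order $a>(n-m)(\ell M_m+1)$ occurs. Then there are an open set $U\subseteq Y_\beta$ with \'etale coordinates and a non-zero section $f$ of the pullback of $\ell L$ to $U\times W$ that vanishes to order at least $a$ along the graph of $\pi_\beta$. For $i=0,\dots,n-m$, set $a_i=a-i(\ell M_m+1)>0$. Let $B_i$ be the common zero set of the partial derivatives of $f$ of order less than $a_i$ with respect to the coordinates of $U$.

The $B_i$ form an increasing chain of proper closed subsets containing the graph, which has codimension $n-m$. Choose an increasing chain of irreducible components of the $B_i$ containing the graph. Two consecutive ones coincide. So some $Z$ is a component of both $B_i$ and $B_{i+1}$, and $Z$ dominates $U$ and $W$.

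At a general point of $Z$, the directions of $U$ span the normal space, because $Z$ dominates $W$. Hence $f$ vanishes to order at least $a_i$ along $Z$, and the derivatives defining $B_{i+1}$ vanish to order greater than $\ell M_m$. Let $(y,x)\in Z$ be very general and let $\beta'$ be any facet grading. By Lemma~\ref{lem:mult} and $M_{m(\beta')}\le M_m$, these derivatives vanish on the whole fiber of ${\rm id}\times\pi_{\beta'}$ through $(y,x)$. This fiber therefore lies in $Z$. So, near a general point, $Z$ is a union of fibers of ${\rm id}\times\pi_{\beta'}$ for every $\beta'$.

Choose a full flag of subvarieties $\{y\}=U_0\subseteq\dots\subseteq U_{n-m}=U$, all smooth at $y$. As $Z\to U$ is smooth at $(y,x)$, a unique component of $Z\cap(U_l\times W)$ passes through this point. The closures of the images of these components in $W$ start with a proper subvariety and end with $W$, and their dimension grows by at most one in each step. So one of them is a prime divisor $\Gamma$. It contains~$x$, hence is not exceptional over $X$. Being generically a union of fibers, it dominates no $Y_{\beta'}$. Thus its image in $X$ is a prime divisor whose class is annihilated by all facet gradings. This contradicts the fact that $\Eff(X)$ is pointed.
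\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The weights of $\PP^{(n)}$ divide their sum $2t_n$. So $\PP^{(n)}$ is Gorenstein, and its degree is $2t_n^2$. For a given $X$, choose a facet grading $\beta$ with $m=m(\beta)$ maximal.

\emph{Case $m=n$.} Lemma~\ref{lem:fiber} and Proposition~\ref{prop:sharp} give $L^n\le V(\beta)\le2t_n^2$. If $\rho>1$, there is a prime divisor $D$ on $X$ with $\beta(D)=0$. On a small $\QQ$-factorialization, the volume of $-\KX_X+\varepsilon D$ has the derivative $n(-\KX_X)^{n-1}\cdot D>0$ at $\varepsilon=0$; see~\cite{BFJ}. This volume is still at most $V(\beta)$, so $L^n<V(\beta)$. Thus $L^n=2t_n^2$ implies $\rho=1$, and then $X\cong\PP^{(n)}$ by Proposition~\ref{prop:sharp}.

In the remaining cases we show $L^n<2t_n^2$. A general fiber $F$ has trivial normal bundle. So, if the non-zero sections of $\ell L$ vanish along a very general $F$ to order at most $\ell a+O(1)$, filtering by this order gives
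\begin{equation}\label{eq:count}
L^n\ \le\ \binom nm\,V_m\,a^{n-m}.
\end{equation}

\emph{Case $m=n-1$.} Here $Y_\beta=\PP_1$, and $X\dashrightarrow\PP_1$ is given by coprime $f_0,f_1\in R$ of some degree $w$. There is a facet grading $\beta'$ with $\beta'(w)>0$, and $\beta'(w)\ge1/(2t_{n-1})$ by Corollary~\ref{cor:pencil}. So the class $\ell\kappa-pw$ is not effective for $p>2t_{n-1}\ell$, and we may take $a=2t_{n-1}$. Since $2n\le t_{n-1}+2$ for $n\ge4$, we obtain
\[
L^n\ \le\ 4n\,t_{n-1}^3\ <\ 2t_{n-1}^2(t_{n-1}+1)^2\ =\ 2t_n^2 .
\]

\emph{Case $m\le n-2$.} By Lemma~\ref{lem:chain} and~\eqref{eq:count},
\[
L^n\ \le\ B(n,m):=\binom nm\,V_m\,\bigl((n-m)M_m\bigr)^{n-m}.
\]
For each $m$, we first check the smallest possible $n$:
\begin{gather*}
B(4,1)=1728,\qquad B(4,2)=3456,\qquad\text{both less than }2t_4^2=3528,\\
B(5,3)=6361920\ <\ 6523272=2t_5^2,\\
B(m+2,m)=16(m+1)(m+2)\,t_m^6\ <\ 2t_m^8\ \le\ 2t_{m+2}^2\qquad\text{for }m\ge4 .
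\end{gather*}
For $n\ge\max(4,m+2)$, we have $M_m\le t_n$ and $3(n+1)\le t_n$. Hence
\[
\frac{B(n+1,m)}{B(n,m)}\ <\ 3(n+1)M_m\ \le\ t_n^2\ <\ \frac{t_{n+1}^2}{t_n^2},
\]
and $B(n,m)<2t_n^2$ follows by induction on $n$.
\end{proof}

\end{document}
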